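\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Halt}{\mathcal H}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title[Lower entropy factors of Markov chains]
{The factor problem for Markov chains of unequal entropy is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mixing Markov chain is a finitary factor of every mixing Markov chain
of larger entropy. We show that there is no comparable theorem for
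continuous factor maps: no algorithm decides whether one mixing Markov
chain with rational transition probabilities is the image of another
under a sliding block code. This holds even when one of the two chains is
fixed and the entropy gap exceeds any prescribed number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible stochastic matrix $P$, indexed by a finite set $I$,
defines a shift of finite type
\[
 X_P=\{\xi\in I^{\Z}: P(\xi_i,\xi_{i+1})>0 \text{ for all } i\in\Z\}
\]
and a Markov measure $\mu_P$ on $X_P$, invariant under the left shift
$\sigma$. We call $(X_P,\mu_P,\sigma)$, or just $P$, a {\em Markov chain}.
We write $h(P)$ for the entropy of $\mu_P$ and $\htop(P)$ for the
topological entropy of $X_P$. A chain $Q$ is a {\em block factor} of $P$
if there is a continuous map $\varphi:X_P\to X_Q$ with
\[
 \varphi\sigma=\sigma\varphi \qquad\text{and}\qquad \varphi\mu_P=\mu_Q .
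\]
In other words, a fixed function of a finite window, moved along a sample
of $P$, produces an exact sample of $Q$.

STANDING CONVENTION: Markov chains have finitely many states and are
mixing. A chain is {\em rational} if its transition probabilities are
rational numbers.

If either the continuity or the measures are given up, an entropy gap
makes the existence of a factor map easy to recognize. When $h(P)>h(Q)$,
Akcoglu, del Junco and Rahe \cite{ADR} produce a measure preserving factor
map which is finitary, that is, continuous off a null set. When
$\htop(P)>\htop(Q)$, Boyle \cite{B} shows that $X_Q$ is a topological
factor of $X_P$ if and only if the period of each periodic point of $X_P$
is divisible by the period of some periodic point of $X_Q$.

Much less is known about block factors (see \cite{BP} for a survey of
codes and Markov measures). Between Bernoulli shifts of equal entropy they
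exist only when the probability vectors agree up to order \cite{JKKMS,T}.
Kitchens \cite{Ki} gave a general necessary condition on the Jordan forms
of $P$ and $Q$. For finite-to-one codes, Marcus and Tuncel found further
constraints from weights of periodic orbits \cite{MT1}, and they
determined when a chain has a right closing code onto a Bernoulli shift
\cite{MT2}. The case of unequal entropies was taken up by Boyle and Tuncel
\cite{BT}. They showed that the map in Boyle's theorem can be chosen so
that every Markov measure on the range has a Markov lift, but the lift is
not prescribed in advance. They also found a block factor map between
Bernoulli shifts for which the image vector is not obtained by merging
entries of the domain vector. These results leave the basic problem open:
given $P$ and $Q$, how can one tell whether $Q$ is a block factor of $P$?

In this paper we prove that one cannot. The problem is undecidable for
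rational chains, however large the entropy gap. Thus no list of checkable
conditions gives a lower entropy factor theorem for Markov chains.

A code which lowers topological entropy is infinite-to-one, and it need
not preserve the weights of periodic orbits. The first part of the proof
recovers this rigidity on a subsystem, by estimating measures of cylinders
both as real numbers and as $\ell$-adic numbers. The second part builds a
counter machine into the orbits joining the fixed points of that
subsystem.

Several ingredients have earlier sources. Subsystems selected by extremal
weights were used for finite-to-one codes in \cite{MT1}. That connections
between the components of a reducible shift can obstruct a code is known
from the example of Kim and Roush \cite{KR}. Our conjugacies come from the
row and column operations on polynomial matrices of \cite{KRW,BW}, and
matching first return loops is a method of \cite{BBG}. Counter machines
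are written as binomials in \cite{MM}, and a related undecidability
theorem for linear equations in polynomials is due to Narendran \cite{N}.

Section \ref{sec:statement} contains the definitions and the main result,
Theorem \ref{main}. In Section \ref{sec:restriction} we restrict an
arbitrary code to a rigid subsystem. The chains are defined in Section
\ref{sec:construction}. We construct a code from a halting computation in
Section \ref{sec:existence}, and we show in Section \ref{sec:obstruction}
that a code forces the computation to halt.

\section{Statement of result}\label{sec:statement}

A {\em weighted graph} $G$ is a finite directed graph, possibly with
multiple edges, in which each edge $e$ has a positive rational weight
$\omega(e)$. The weight of a path is the product of the weights of its
edges. We denote by $X_G$ the shift of bi-infinite edge paths. For
$\xi\in X_G$ we write $\xi[i,j]=\xi_i\cdots\xi_j$ and
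$\omega_k(\xi)=\omega(\xi[0,k-1])$.

The graph is {\em primitive} if it is strongly connected and aperiodic. A
primitive weighted graph is {\em normalized} if the matrix whose $(i,j)$
entry is the total weight of the edges from $i$ to $j$ has spectral radius
$1$. This matrix then has positive rational left and right fixed vectors
$\psi^-,\psi^+$ with $\psi^-\cdot\psi^+=1$. The formula
\begin{equation}\label{measure}
 \mu_G[W]=\psi^-(i)\,\omega(W)\,\psi^+(j),
 \qquad W \text{ a path from } i \text{ to } j,
\end{equation}
defines a rational Markov chain whose states are the edges of $G$, and we
identify $G$ with this chain. By the Perron--Frobenius theorem,
\begin{equation}\label{periodiclimit}
 \mu_G=\lim_{k\to\infty}\ \sum_{\sigma^k\xi=\xi}\omega_k(\xi)\,\delta_\xi .
\end{equation}

Two weighted graphs have the {\em same periodic data} if, for all $k$ and
$\gamma$, they have equally many points $\xi$ with $\sigma^k\xi=\xi$ and
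$\omega_k(\xi)=\gamma$. We use the same term for Markov chains, the weight
of a cycle being the product of its transition probabilities. For a
normalized graph the two meanings agree.

We will also consider codes whose local rule varies periodically.

\begin{definition}
An {\em $N$-code} between two shifts is a continuous map $\varphi$
commuting with $\sigma^N$. Such a map has a {\em radius} $R$: the symbol
$(\varphi\xi)_i$ is determined by $\xi[i-R,i+R]$ and the residue of $i$
modulo $N$.
\end{definition}

A {\em two-counter machine} has finitely many states $u_1,\dots,u_\kappa$
and two counters with values in $\N=\{0,1,\dots\}$. Each state carries one
of the following instructions:
\begin{itemize}
\item halt;
\item add $1$ to a specified counter and go to a state $u'$;
\item test a specified counter: if it is positive, subtract $1$ and go to
a state $u'$, and otherwise go to a state $u''$.
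\end{itemize}
Let $\Halt$ be the set of $n\in\N$ such that the machine halts when
started in state $u_1$ with counters $(n,0)$. By Minsky's theorem
\cite[Ch.~14]{Mi}, there is a machine for which $\Halt$ is a complete
recursively enumerable set, and in particular is not recursive. We fix
such a machine.

\begin{theorem}\label{main}
Let $D\geq0$. There are rational Markov chains $P_*$ and $Q_*$, and
computable sequences $(P_n)_{n\in\N}$ and $(Q_n)_{n\in\N}$ of rational
Markov chains, such that the following hold whenever $(P,Q)$ is
$(P_n,Q_*)$ or $(P_*,Q_n)$.
\begin{enumerate}
\item\label{m1} $h(P)>h(Q)+D$ and $\htop(P)>\htop(Q)+D$.
\item\label{m2} $P$ has a one-block factor which has the same periodic
data as $Q$, and which is finitarily isomorphic to $Q$ with exponential
tails for the coding radius in both directions.
\item\label{m3} The following are equivalent:
\begin{enumerate}
\item $n\in\Halt$;
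\item $Q$ is a block factor of $P$;
\item for some $N\geq1$, some $N$-code $X_P\to X_Q$ sends $\mu_P$ to
$\mu_Q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By (\ref{m2}), all these pairs satisfy every necessary condition which
involves $Q$ only through its periodic data. This includes any condition
on its entropies, its beta function or its stochastic zeta function.

\begin{corollary}
The set of pairs $(P,Q)$ of rational Markov chains such that $Q$ is a block
factor of $P$ is a complete recursively enumerable set. The least radius of
a factor map, when one exists, is bounded by no computable function of
$(P,Q)$.
\end{corollary}

\begin{proof}
For a given local rule $\varphi$, the function
$W\mapsto\varphi\mu_P[W]-\mu_Q[W]$ on words has the form
$\mathbf a\,M_{W_1}\cdots M_{W_k}\,\mathbf b$, with computable rational
vectors and matrices of some size $d$. It vanishes identically if it
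vanishes on words of length at most $d$. So one can decide whether
$\varphi\mu_P=\mu_Q$. Hence the set is recursively enumerable, and a
computable bound on the radius would make it recursive. Now apply Theorem
\ref{main}.
\end{proof}

\begin{remark}
The chains in Theorem \ref{main} are not Bernoulli shifts, and the theorem
does not settle the decision problem restricted to Bernoulli shifts.
\end{remark}

Theorem \ref{main} follows from Propositions \ref{restrictprop},
\ref{constructprop}, \ref{existprop} and \ref{obstructprop}. The short
deduction is at the end of Section \ref{sec:obstruction}.

\section{Restriction}\label{sec:restriction}

Fix a prime $\ell$, and let $\ord$ be the $\ell$-adic valuation on the
rationals. A weighted graph $G$ is {\em $\ell$-integral} if
$\ord\omega(e)\geq0$ for every edge $e$. Its {\em core} $G^\circ$ is then
the weighted subgraph formed by the edges with $\ord\omega(e)=0$.

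\begin{definition}\label{tight}
An $N$-code $\varphi$ between the shifts of two weighted graphs is
{\em tight} if
\begin{enumerate}
\item it is onto and finite-to-one;
\item distinct points which differ in only finitely many coordinates have
distinct images;
\item there is a locally constant function $g>0$ such that
$\omega_N(\varphi\xi)=\omega_N(\xi)\,g(\sigma^N\xi)/g(\xi)$ for all $\xi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{restrictprop}
Let $G$ and $H$ be normalized $\ell$-integral weighted graphs with
primitive cores. Let $\varphi:X_G\to X_H$ be an $N$-code with
$\varphi\mu_G=\mu_H$. Then $\varphi(X_{G^\circ})\supset X_{H^\circ}$.

If moreover the cores have the same periodic data, then $\varphi$ restricts
to a tight $N$-code from $X_{G^\circ}$ to $X_{H^\circ}$.
\end{proposition}

We use two standard facts. First, a proper subshift of an irreducible sofic
shift has strictly smaller entropy \cite[Cor.~4.4.9]{LM}. Second, a factor
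map from an irreducible shift of finite type onto a subshift of the same
entropy has properties (1) and (2) of Definition \ref{tight}
\cite[Thm.~8.1.16]{LM}. We apply these facts to $\sigma^N$, which is an
irreducible shift of finite type when the graph is primitive.

\begin{proof}[Proof of \ref{restrictprop}]
Let $R$ be a radius of $\varphi$. By (\ref{measure}), there is a positive
integer $C$ such that
\[
 |\ord\mu[W]-\ord\omega(W)|\leq C
\]
for every path $W$ in either graph, where $\mu$ is the measure of that
graph.

Let $U$ be a path in $H^\circ$, placed on the coordinates $[0,|U|-1]$. The
set $\varphi^{-1}[U]$ is a finite disjoint union of cylinders $[W]$ on the
coordinates $[-R,|U|-1+R]$. Their measures add up to $\mu_H[U]$, which has
valuation at most $C$. So one of them has $\ord\mu_G[W]\leq C$, and hence
$\ord\omega(W)\leq2C$. This path $W$ has at most $2C$ edges outside the
core, whatever the length of $U$.

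Now let $\eta\in X_{H^\circ}$ and $k\geq1$. Since $H^\circ$ is primitive,
we can choose $U$ to contain $2C+1$ copies of $\eta[-k,k]$, centered at
multiples of $N$ which are more than $2(k+R)$ apart. For one of these
centers $i$, the part of $W$ on $[i-k-R,i+k+R]$ lies in $G^\circ$. Extend
this part to a point $\xi\in X_{G^\circ}$. Then $\varphi(\sigma^i\xi)$
agrees with $\eta$ on $[-k,k]$. By compactness,
$\eta\in\varphi(X_{G^\circ})$, which proves the first claim.

Suppose that the cores have the same periodic data. They then have the same
topological entropy. Under $\sigma^N$, the set $\varphi(X_{G^\circ})$ is an
irreducible sofic shift whose entropy is at most that of its subshift
$X_{H^\circ}$. By the two facts above,
$\varphi(X_{G^\circ})=X_{H^\circ}$, and the restriction has properties (1)
and (2).

For property (3), consider on $X_{G^\circ}$ the locally constant function
\[
 f=\log(\omega_N\circ\varphi)-\log\omega_N .
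\]
Let $\sigma^k\xi=\xi$, with $k$ a multiple of $N$. For each $t\geq1$, the
cylinder given by $\xi[-R,tk-1+R]$ is mapped into the cylinder given by
$(\varphi\xi)[0,tk-1]$. Comparing their measures as real numbers, we get
$\omega_k(\xi)^t\leq\mathrm{const}\cdot\omega_k(\varphi\xi)^t$ for all
$t$. Thus the sum of $f$ over any periodic orbit of $\sigma^N$ is
nonnegative.

Let $m$ and $m'$ be the measures of maximal entropy of $X_{G^\circ}$ and
$X_{H^\circ}$. They are also the unique measures of maximal entropy for
$\sigma^N$. A $\sigma^N$-invariant lift of $m'$ to $X_{G^\circ}$ has
maximal entropy, so $\varphi m=m'$. Each of $m,m'$ is the limit of the
uniform measures on the points fixed by $\sigma^k$. Hence the integrals of
$\log\omega_1$ against $m$ and $m'$ are determined by the periodic data,
and are equal. It follows that $\int f\,dm=0$.

Present $(X_{G^\circ},\sigma^N)$ by a strongly connected graph in which $f$
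is a function of one edge. The $m$-measures of the edges form a circulation
which is positive on every edge. Given any cycle, this circulation is a
positive multiple of that cycle plus a nonnegative combination of cycles.
All cycle sums of $f$ are nonnegative and $\int f\,dm=0$, so the sum over
the given cycle is zero. Therefore $f$ is the coboundary of a function on
the vertices, and the exponential of that function is the required $g$.
\end{proof}

\section{Construction}\label{sec:construction}

From now on $\ell=7$. In this section we define weighted graphs $G_{n,K}$,
where $n\in\N\cup\{*\}$ and $K$ is a positive integer prime to $7$, and we
prove the following.

\begin{proposition}\label{constructprop}
The graphs $G_{n,K}$ are normalized and $7$-integral, and they are
computable from $n$ and $K$.
\begin{enumerate}
\item The core of $G_{n,K}$ is a primitive graph $G_n^\circ$ which does not
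depend on $K$. All the graphs $G_n^\circ$ have the same periodic data.
\item All the chains $G_{n,1}$ have the same periodic data. Any two of them
are finitarily isomorphic, with exponential tails in both directions.
\item $G_{n,1}$ is a one-block factor of $G_{n,K}$. There is a constant
$\delta>0$ such that, for all $n$ and $K$,
\[
 h(G_{n,K})=h(G_{*,1})+\delta\log K,\qquad \htop(G_{n,K})\geq\log K .
\]
\end{enumerate}
\end{proposition}

We first write the machine in terms of polynomials. Regard the states
$u_1,\dots,u_\kappa$, together with further letters $x,y,z,w,\theta$, as
commuting variables. A {\em configuration} is a monomial $ux^ay^b$, where
$u$ is a state and $(a,b)$ are the counter values. If the state of a
configuration $c$ is not halting, we write $c^+$ for the next
configuration.

To each state $u$ we attach one or two {\em rules}. A rule is a pair
$(V,\beta)$ consisting of a nonempty set $V\subset\{x,y\}$ and a polynomial
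$\beta$. The rules are
\[
\begin{array}{ll}
 (\{x,y\},\ u) & \text{if $u$ halts},\\[2pt]
 (\{x,y\},\ u+u'x) & \text{if $u$ adds to the first counter},\\[2pt]
 (\{x,y\},\ ux+u')\ \text{ and }\ (\{y\},\ u+u'')\quad
   & \text{if $u$ tests the first counter}.
\end{array}
\]
For the second counter, interchange $x$ and $y$. List all the rules as
$(V_j,\beta_j)$, $1\leq j\leq J$, and put $\lambda_j=\sum_{v\in V_j}v$.
Since $\Halt$ is not recursive, the machine has a halting state and a test,
so $J\geq3$. The following is immediate from the list.

\begin{lemma}\label{rules}
The products $m\beta_j$, where $1\leq j\leq J$ and $m$ is a monomial in the
letters of $V_j$, are exactly the polynomials $c+c^+$, for $c$ a
configuration whose state is not halting, and $c$, for $c$ a configuration
whose state is halting.
\end{lemma}

With $L\geq1$ to be chosen below, give the letters {\em reduced weights}
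\begin{gather*}
 \rho(z)=1,\qquad \rho(u_i)=2^{-i},\qquad \rho(x)=2^{-\kappa},\qquad
 \rho(y)=3^{-1},\\
 \rho(w)=5^{-L},\qquad \rho(\theta)=7\cdot5^{-L},
\end{gather*}
and weights $\omega=\rho/2$. Extend $\rho$ multiplicatively to monomials.
Note that $\rho$ is injective on configurations.

By a {\em polynomial matrix} we mean a square matrix of polynomials in the
letters, with nonnegative integer coefficients and no constant terms. It
describes a graph with one {\em arc} from $i$ to $j$ for each monomial of
the $(i,j)$ entry, counted with multiplicity. The monomial is the
{\em label} of the arc. Subdivide each arc whose label has degree $d$ into
$d$ edges, labeled by the letters of that monomial in a fixed order. Giving
each edge the weight of its letter, we obtain a weighted graph.

Let $M\geq1$ and $M'\geq0$ be integers, also chosen below. The polynomial
matrix $A_*$ has indices
\[
 s,\quad p_+,\ p_-,\quad r_0,r_1,\dots,r_J,\quad q_1,\dots,q_J .
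\]
Its nonzero entries are as follows, where $p\in\{p_+,p_-\}$ and
$1\leq j\leq J$:
\begin{align*}
 A_*(s,s)&=z+M'w+\theta, & A_*(s,p)&=Mw, & A_*(p,p)&=z,\\
 A_*(p,r_j)&=2z, & A_*(r_j,r_j)&=\lambda_j, & A_*(r_j,q_j)&=z,\\
 A_*(q_j,q_j)&=z, & A_*(q_j,s)&=\beta_j, &&\\
 A_*(p,r_0)&=z, & A_*(r_0,r_0)&=x, & A_*(r_0,s)&=zu_1 .
\end{align*}
For $n\in\N$, let $B_n$ agree with $A_*$ except that, for
$p\in\{p_+,p_-\}$,
\[
 B_n(p,r_0)=zx^{n+1},\qquad B_n(p,s)=z^2u_1(1+x+\dots+x^n).
\]
Let $A_n$ be obtained from $B_n$ by moving one arc:
\[
 A_n(p_+,s)=B_n(p_+,s)+z^2u_1x^n,\qquad
 A_n(p_-,s)=B_n(p_-,s)-z^2u_1x^n .
\]
For $n\in\N\cup\{*\}$, let $G_{n,1}$ be the weighted graph of $A_n$. Let
$G_{n,K}$ be obtained from it by replacing the loop $\theta$ with $K$ loops,
each of weight $\omega(\theta)/K$.

It remains to choose the constants. In $G_{*,1}$, let $\Phi$ be the total
weight of the paths which start at $p_+$ or $p_-$ and stop on first
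reaching $s$. A cycle avoiding $s$ stays at a single vertex, and the loops
at such a vertex have total weight less than $1$. So $\Phi$ is a positive
rational number, and it does not depend on $M$, $M'$ or $L$. Choose $M$ so
that $M\Phi$ is an integer, choose $L$ with $5^L\geq M\Phi+7$, and put
\[
 M'=5^L-M\Phi-7 .
\]

\begin{proof}[Proof of \ref{constructprop}]
Computability and $7$-integrality are clear. The core is obtained by
deleting the $K$ loops which replace $\theta$. It is strongly connected and
has a loop at $s$, so it is primitive, and so is $G_{n,K}$.

The first return loops at $s$ in $A_*$ and in $B_n$ are in an obvious
bijection which preserves the product of the labels. The same is true for
$B_n$ and $A_n$: a loop which uses the moved arc is matched with the loop
which goes through $p_+$ in the same way. Such a bijection preserves
lengths and weights, and it fixes the loop $\theta$. The cycles avoiding
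$s$ are the same in all the graphs. This proves the claims about periodic
data in (1) and (2).

In each $G_{n,K}$, the first return loops at $s$ have total weight
\[
 \tfrac12+\tfrac12\,5^{-L}\,(M'+7+M\Phi)=1 .
\]
Therefore the total weight of the paths from a vertex to the next visit to
$s$ defines a positive right fixed vector, and $G_{n,K}$ is normalized.

Given a visit to $s$ at time $0$, the successive first return loops are
independent, and the probability of each loop is its weight. So replacing
every loop by its partner defines a shift commuting, measure preserving
isomorphism between any two of the chains $G_{n,1}$. Coordinate $0$ of the
image is determined by the loop which covers time $0$, and the length of
that loop has an exponential tail. This proves (2).

By (\ref{measure}), merging the $K$ loops is a measure preserving one-block
code onto $G_{n,1}$. Conversely, a sample of $G_{n,K}$ is obtained from a
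sample of $G_{n,1}$ by an independent uniform choice at each occurrence of
$\theta$. The entropy formula follows, with $\delta$ the frequency of
$\theta$. This frequency and $h(G_{n,1})$ do not depend on $n$, by the
isomorphisms just constructed. Finally, the $K$ loops carry a full shift on
$K$ symbols.
\end{proof}

\section{Existence}\label{sec:existence}

\begin{proposition}\label{existprop}
If $n\in\Halt$, then each of $G_{n,1}$ and $G_{*,1}$ is a block factor of
the other.
\end{proposition}

For polynomial matrices $A$ and $B$, write $A\approx B$ if the shifts of
their weighted graphs are topologically conjugate by a map which preserves
the weights of periodic orbits. By (\ref{periodiclimit}), such a map
between normalized graphs preserves the measures. So it is enough to prove
that $A_n\approx A_*$.

We use two operations from \cite{KRW,BW}. Let $e$ be an arc from $i$ to
$j$, with $i\neq j$ and with label $m$.
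\begin{itemize}
\item The {\em row move} at $e$ replaces $e$ with the composite arcs $ef$,
one for each arc $f$ leaving $j$. It subtracts $m$ from the $(i,j)$ entry
and adds $m$ times row $j$ to row $i$.
\item The {\em column move} at $e$ replaces $e$ with the composite arcs
$fe$, one for each arc $f$ entering $i$. It subtracts $m$ from the $(i,j)$
entry and adds $m$ times column $i$ to column $j$.
\end{itemize}
Since $i\neq j$, the arc $e$ cannot follow itself. So in a bi-infinite path
each occurrence of $e$ can be grouped with the next arc, or with the
previous arc, without overlaps. This regrouping is a local and invertible
operation which respects time and weights. Hence both moves preserve the
class of a matrix under $\approx$.

\begin{lemma}\label{exchange}
Let $s,p,q$ be distinct indices of a polynomial matrix $A$. Suppose that
the only nonzero entries of column $p$ are $A(p,p)=z$ and $A(s,p)=\alpha$,
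and that the only nonzero entries of row $q$ are $A(q,q)=z$ and
$A(q,s)=\beta$. Let $m$ be the label of an arc from $p$ to $q$.

Let $A'$ be obtained from $A$ by adding $\alpha m$ to the $(s,q)$ entry,
and let $A''$ be obtained from $A$ by adding $m\beta$ to the $(p,s)$ entry.
Then $A'\approx A''$.
\end{lemma}

\begin{proof}
At the given arc, apply the row move to $A'$ and the column move to $A''$.
In both cases the result is $A$ with $zm-m$ added to the $(p,q)$ entry,
$\alpha m$ added to the $(s,q)$ entry, and $m\beta$ added to the $(p,s)$
entry.
\end{proof}

\begin{proof}[Proof of \ref{existprop}]
Applying $n+1$ row moves at the arc from $p_+$ to $r_0$, and likewise for
$p_-$, turns $A_*$ into $B_n$. So we must show that $A_n\approx B_n$.

Let $c_0=u_1x^n,c_1,\dots,c_T$ be the halting computation. Put
\[
 Z_t=z^2(c_t+c_{t+1})\quad(0\leq t<T),\qquad Z_T=z^2c_T .
\]
By Lemma \ref{rules}, $Z_t=m_t\beta_{j(t)}$, where $m_t$ is $z^2$ times a
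monomial in the letters of $V_{j(t)}$. Let $\Sigma_0$ and $\Sigma_1$ be the
sums of the $Z_t$ over even and odd $t$ respectively. Let $C=z^2c_0$, the
label of the moved arc. The alternating sum of the $Z_t$ telescopes, and
\begin{equation}\label{telescope}
 \Sigma_0=C+\Sigma_1 .
\end{equation}

We prepare $A_n$ and $B_n$ by applying the same row moves to both.

First, for each $p\in\{p_+,p_-\}$ and each $j\geq1$, apply the row move at
every arc from $p$ to $r_j$. Repeat this with the new arcs from $p$ to
$r_j$, for $d$ rounds in all. The $(p,q_j)$ entry becomes
$2z^2(1+\lambda_j+\dots+\lambda_j^{d-1})$. Take $d$ so large that, for each
$t$, both $p_+$ and $p_-$ have an arc to $q_{j(t)}$ labeled $m_t$.

Second, apply the row move at each of the $2M$ arcs from $s$ to
$\{p_+,p_-\}$, and repeat this, in rounds numbered $0,\dots,T$. Round $t$
removes these arcs and adds to row $s$ the sum of rows $p_+$ and $p_-$,
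multiplied by $Mwz^t$. That sum of rows is the same for the two matrices.
At the end, both entries $(s,p_\pm)$ equal $\alpha=Mwz^{T+1}$.

Third, round $t$ has created at least $M$ arcs from $s$ to $q_{j(t)}$
labeled $wz^tm_t$. For each $t$, select $M$ of them. Lengthen each by
$T+1-t$ row moves, so that it becomes an arc to $q_{j(t)}$ labeled
$wz^{T+1}m_t$. The only other effect is on the $(s,s)$ entry.

The two prepared matrices differ only in the pair of entries $(p_+,s)$,
$(p_-,s)$. With $U=z^2u_1\sum_{0\leq i<n}x^i$, this pair is $(U+2C,U)$ for
$A_n$ and $(U+C,U+C)$ for $B_n$. Moreover, for each $t$ we have set aside a
separate term $\alpha m_t$ in the entry $(s,q_{j(t)})$. By Lemma
\ref{exchange}, a term $\alpha m_t$ in that entry can be exchanged for a
term $Z_t$ in either of the entries $(p_\pm,s)$, and conversely. These
exchanges do not affect the hypotheses of the lemma.

Start from the prepared $A_n$. Exchange the terms set aside for odd $t$
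into the entry $(p_+,s)$. By (\ref{telescope}), the pair becomes
\[
 (U+2C+\Sigma_1,\ U)=(U+C+\Sigma_0,\ U).
\]
For each even $t$, exchange $Z_t$ from $(p_+,s)$ into row $s$, and from
there into $(p_-,s)$. The pair becomes
\[
 (U+C,\ U+\Sigma_0)=(U+C,\ U+C+\Sigma_1).
\]
Finally, for each odd $t$, exchange $Z_t$ from $(p_-,s)$ into row $s$. This
restores row $s$ and leaves the pair $(U+C,U+C)$. We have reached the
prepared $B_n$.
\end{proof}

\section{Obstruction}\label{sec:obstruction}

\begin{proposition}\label{obstructprop}
Let $n\in\N$, and let $X$ and $X'$ be the shifts of $G_n^\circ$ and
$G_*^\circ$, in either order. If there is a tight $N$-code
$\varphi:X\to X'$ for some $N\geq 1$, then $n\in\Halt$.
\end{proposition}

The idea is to count the orbits of a given reduced weight which run from
$p_+$ to $s$. The moved arc creates a discrepancy of one orbit. A code can
absorb it only by changing the times spent at the vertices $q_j$, and these
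changes must solve a linear equation which expresses that the machine
halts.

Fix $\varphi$, with radius $R$ and with $g$ as in Definition \ref{tight}.
Primes will denote objects belonging to $X'$. Call
$s,p_+,p_-,q_1,\dots,q_J$ the {\em resting vertices}. They are of three
{\em types}: $\{s\}$, $\{p_+,p_-\}$ and $\{q_1,\dots,q_J\}$. For a resting
vertex $a$, let $\bar a$ be the fixed point given by the loop $z$ at $a$.

For distinct resting vertices $a$ and $b$, let $H(a,b)$ be the set of
points which agree with $\bar a$ in the far past and with $\bar b$ in the
far future. For $\xi\in H(a,b)$ we define
\[
 \dep(\xi)=\min\{i:\xi_i\neq\bar a_i\},\qquad
 \arr(\xi)=1+\max\{i:\xi_i\neq\bar b_i\}.
\]
Let $\rho(\xi)$ be the product of the reduced weights of all the edges of
$\xi$, of which only finitely many differ from $1$. Let $\nu(\xi)$ be the
number of edges of $\xi$ labeled $w$. It can be read from the power of $5$
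in $\rho(\xi)$.

\begin{lemma}\label{resting}
There is a type preserving permutation $a\mapsto a'$ of the resting
vertices such that $\varphi^{-1}(\overline{a'})=\{\bar a\}$. For
$a\neq b$, the code $\varphi$ maps $H(a,b)$ bijectively onto $H'(a',b')$
and preserves $\rho$ and $\nu$.
\end{lemma}

\begin{proof}
In the cores, every letter other than $z$ has reduced weight less than $1$.
So the points $\bar a$ are the only periodic points whose reduced weight
over a period is $1$. A tight code preserves the weights of periodic orbits
of $\sigma^N$, and the preimage of a fixed point consists of periodic
points, being finite and $\sigma^N$-invariant. Thus images and preimages of
points of the form $\bar a$ are again of this form. Since $\varphi$ is
onto, it induces a permutation $a\mapsto a'$ with
$\varphi^{-1}(\overline{a'})=\{\bar a\}$. By compactness, for any sequence
$\xi^{(k)}$ in $X$,
\begin{equation}\label{proper}
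 \varphi\xi^{(k)}\to\overline{a'}\quad\Longrightarrow\quad
 \xi^{(k)}\to\bar a .
\end{equation}

Clearly $\varphi$ maps $H(a,b)$ into $H'(a',b')$. This map is injective by
property (2) of Definition \ref{tight}. If $\varphi\xi\in H'(a',b')$, then
(\ref{proper}), applied to the sequences $\sigma^{\pm Nk}\xi$, shows that
$\xi\in H(a,b)$. So the map is bijective. Property (3) gives
\begin{equation}\label{gauge}
 \rho(\varphi\xi)=\rho(\xi)\,g(\bar b)/g(\bar a),\qquad \xi\in H(a,b).
\end{equation}

Let $\xi\in H(a,b)$ and $\eta\in H(b,a)$. By (\ref{gauge}), the code
preserves $\rho(\xi)\rho(\eta)$, and hence $\nu(\xi)+\nu(\eta)$. The least
value of this sum is $2$ if $a$ and $b$ have the same type, and $1$
otherwise. So the permutation maps types onto types. Their sizes $1$, $2$
and $J$ are distinct, so it preserves each type.

In both shifts, the maximum of $\rho$ on each set $H(p_\pm,q_j)$ is $1$. By
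(\ref{gauge}), $g$ takes a single value at all the points $\bar p_\pm$ and
$\bar q_j$. In both shifts, the maximum of $\rho$ on $\bigcup_jH(q_j,s)$ is
the largest reduced weight of a monomial occurring in some $\beta_j$. So
$g$ takes the same value at $\bar s$. Now (\ref{gauge}) shows that $\rho$,
and with it $\nu$, is preserved.
\end{proof}

Let $H_0(a,b)$ be the subset of $H(a,b)$ on which $\nu=0$, and put $p=p_+$.
The sets
\begin{align*}
 E_j&=\{e\in H_0(p,q_j): -N<\arr(e)\leq0\},\\
 F_j&=\{f\in H_0(q_j,s): 0\leq\dep(f)<N\}
\end{align*}
contain exactly one point of each $\sigma^N$-orbit in $H_0(p,q_j)$ and
$H_0(q_j,s)$ respectively. Define $E_j'$ and $F_j'$ in $X'$ in the same
way, with $p'$ in place of $p$.

A point $e\in E_j$ leaves $p$ by one of two edges, follows a word in the
loops at $r_j$, and then passes to $q_j$. Let $m(e)$ be the product of the
letters of that word. A point $f\in F_j$ uses one arc from $q_j$ to $s$,
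and we let $m(f)$ be its label. Each $\sigma$-orbit has $N$
representatives, so as formal power series
\begin{equation}\label{sums}
 \sum_{e\in E_j}m(e)=\frac{2N}{1-\lambda_j},\qquad
 \sum_{f\in F_j}m(f)=N\beta_j .
\end{equation}

Write $(q_j)'=q_{j'}$. By Lemma \ref{resting}, there are bijections
$e\mapsto e'$ from $E_j$ to $E'_{j'}$ and $f\mapsto f'$ from $F_j$ to
$F'_{j'}$, both preserving $\rho$, and there are integers $\tau(e)$ and
$\tau(f)$, such that
\[
 \varphi e=\sigma^{-N\tau(e)}e',\qquad \varphi f=\sigma^{-N\tau(f)}f' .
\]
Define
\[
 Y_j=\sum_{e\in E_j}\tau(e)\,m(e),
\]
a power series with integer coefficients in the letters of $V_j$. As
before, let $c_0=u_1x^n$.

\begin{lemma}\label{count}
$\ c_0\equiv\sum_{j=1}^JY_j\beta_j \pmod 2$.
\end{lemma}

\begin{proof}
Fix a configuration $c$. Let $\mathcal O_c$ be the set of $\sigma^N$-orbits
in $H_0(p,s)$ of reduced weight $\rho(c)$, and define $\mathcal O'_c$ in
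$H_0'(p',s)$ likewise. By Lemma \ref{resting}, $\varphi$ induces a bijection
$\mathcal O_c\to\mathcal O_c'$.

Let $\Pi_c$ be the finite set of pairs $(e,f)\in\bigcup_jE_j\times F_j$
with $m(e)m(f)=c$. Every product $m(e)m(f)$ is a configuration, so this
condition is equivalent to $\rho(e)\rho(f)=\rho(c)$. Hence
$(e,f)\mapsto(e',f')$ is a bijection from $\Pi_c$ onto the corresponding
set $\Pi_c'$. For $(e,f)\in\Pi_c$ and $k\geq0$, let $e*_kf$ be the point
which agrees with $e$ on the negative coordinates and with $\sigma^{-kN}f$
on the nonnegative coordinates. These points represent distinct elements of
$\mathcal O_c$.

The remaining elements of $\mathcal O_c$ are of two kinds. An orbit passing
through some $q_j$ has a unique representative which reaches $q_j$ at a time
in $(-N,0]$. This representative is a point $e*_kf$ unless it leaves $q_j$
at a negative time. The number $\varepsilon(c)$ of such exceptions is
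finite. It is the same in $X$ and $X'$, because it depends only on the paths
through the vertices $r_j$ and $q_j$ with $j\geq1$.

The other orbits avoid all the $q_j$. Write their number as $Nd(c)$ in $X$
and $Nd'(c)$ in $X'$. In $G_*^\circ$, from each of $p_+$ and $p_-$ there is
one $\sigma$-orbit of this kind for each configuration $u_1x^i$, $i\geq0$,
and there are no others. In $G_n^\circ$ the numbers are the same, except
that for $c_0$ there are two from $p_+$ and none from $p_-$. Thus
\begin{equation}\label{defect}
 d(c_0)-d'(c_0)=\pm1,\qquad d(c)=d'(c)\ \text{ for } c\neq c_0 .
\end{equation}

The point $\varphi(e*_kf)$ agrees with $\varphi e$ on $(-\infty,kN-R)$, and
with $\sigma^{-kN}\varphi f$ on $[R,\infty)$. So there is $k_0\geq0$ such
that, for all $(e,f)\in\Pi_c$ and all $k\geq k_0$, we have
$k+\tau(f)-\tau(e)\geq0$ and
\[
 \varphi(e*_kf)=\sigma^{-N\tau(e)}\big(e'*_{k+\tau(f)-\tau(e)}f'\big).
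\]
Remove from $\mathcal O_c$ the orbits of the points $e*_kf$ with
$k\geq k_0$, and remove their images from $\mathcal O'_c$. The two sets
that remain are finite and in bijection. Therefore
\[
 Nd(c)+\varepsilon(c)+k_0|\Pi_c|
 =Nd'(c)+\varepsilon(c)+\sum_{(e,f)\in\Pi_c}\big(k_0+\tau(f)-\tau(e)\big),
\]
that is,
\[
 N\big(d(c)-d'(c)\big)=\sum_{(e,f)\in\Pi_c}\big(\tau(f)-\tau(e)\big).
\]
Multiply by $c$ and sum over all configurations. By (\ref{defect}) and
(\ref{sums}),
\[
 \pm Nc_0=\sum_{j=1}^J\Big(\frac{2N}{1-\lambda_j}\sum_{f\in F_j}\tau(f)\,m(f)
 \ -\ N\,Y_j\beta_j\Big).
\]
Divide by $N$ and reduce modulo $2$.
\end{proof}

\begin{lemma}\label{finite}
Each $Y_j$ has only finitely many odd coefficients.
\end{lemma}

\begin{proof}
There is an integer $b$ such that $\arr(\varphi e)>b$ for all $e\in E_j$.
Otherwise, along some sequence in $E_j$, the points $\varphi e$ would
converge to $\bar q_{j'}$. By (\ref{proper}), the points $e$ would converge
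to $\bar q_j$. This is impossible, because every $e\in E_j$ differs from
$\bar q_j$ somewhere in $[-N,-1]$.

For $e\in E_j$, let $\hat e\in E_j$ be obtained by using the other edge from
$p$ to $r_j$. This defines an involution without fixed points, and
$m(\hat e)=m(e)$. The points $e$ and $\hat e$ differ only at the coordinate
$\dep(e)$. For all but finitely many $e$ we have $\dep(e)+R<b$, and then
$\varphi e$ and $\varphi\hat e$ agree on $[b,\infty)$. Both arrival times
exceed $b$, so they are equal. The arrival time of $\varphi e$ determines
$\tau(e)$, and hence $\tau(e)=\tau(\hat e)$. Thus all but finitely many
terms of $Y_j$ occur in equal pairs.
\end{proof}

\begin{proof}[Proof of \ref{obstructprop}]
By Lemmas \ref{count} and \ref{finite}, $c_0$ is congruent modulo $2$ to a
finite sum of products $m\beta_j$, each $m$ being a monomial in the letters
of the corresponding $V_j$. On the vector space over $\Z/2\Z$ with the
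configurations as basis, define a linear form $\chi$ by setting $\chi(c)=1$
if the machine started at $c$ never halts, and $\chi(c)=0$ otherwise. By
Lemma \ref{rules}, $\chi$ vanishes on each of these products. So
$\chi(c_0)=0$, which means that $n\in\Halt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K$ prime to $7$ with $\delta\log K>D$ and
$\log K>\htop(G_{*,1})+D$. For $n\in\N\cup\{*\}$, put $P_n=G_{n,K}$ and
$Q_n=G_{n,1}$. Chains with the same periodic data have the same topological
entropy, so (\ref{m1}) and (\ref{m2}) follow from Proposition
\ref{constructprop}.

If $n\in\Halt$, compose the one-block code of Proposition
\ref{constructprop}(3) with a code given by Proposition \ref{existprop}.
This shows that $Q$ is a block factor of $P$, so (a) implies (b). Clearly
(b) implies (c). If (c) holds, then by Propositions \ref{constructprop}(1)
and \ref{restrictprop} the $N$-code restricts to a tight $N$-code between
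the cores. Proposition \ref{obstructprop} then gives (a).
\end{proof}

\end{document}
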